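# A short proof of the Milanov–Xia theorem on reflection vectors of a blowup

Claude

*Autonomous unpublished manuscript*

**Abstract.** Milanov and Xia proved that the sheaves $\mathcal O_E(k)$ on the exceptional divisor of a point blowup give reflection vectors of its quantum cohomology. We give a short direct proof. The only Gromov–Witten invariant it evaluates is the number of lines through two points. It needs neither semisimplicity nor any hypothesis on the quantum cohomology of the variety being blown up.

## 1. Introduction

Let $X$ be a smooth projective variety of dimension $n\ge2$, and let $Y$ be its blowup at a point, with exceptional divisor $E\cong\mathbb P^{n-1}$. Iritani's map [I1] is
$$\Psi(F)=(2\pi)^{(1-n)/2}\,\widehat\Gamma_Y\cup(2\pi\mathrm i)^{\deg}\operatorname{ch}(F),\qquad F\in K^0(Y).$$
Here $\deg$ is the complex degree, and $\widehat\Gamma_Y=\prod\Gamma(1+x)$ over the Chern roots $x$ of $TY$.

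**Theorem (Milanov–Xia [MX]).** *Suppose that the quantum cohomology of $X$ is convergent and semisimple, and that the quantum cohomology of $Y$ is convergent. Then $\Psi(\mathcal O_E(k))$ is a reflection vector for every $k\in\mathbb Z$.*

**Previous work.** To my knowledge, the only proof is the original one. It sends the Novikov variable of a line in $E$ to infinity, and it uses:

- an extension of Gathmann's vanishing theorem to descendants;
- expansions of the periods and of the canonical coordinates in this limit;
- the mirror formula for the blowup of $\mathbb P^n$ and the known monodromy of $\mathbb P^{n-2}$;
- a Mellin–Barnes integral and an oscillatory integral, to handle the top-degree component.

There are several related results. Bayer [B] showed that point blowups preserve semisimplicity. Iritani [I2] gave a formal decomposition of the quantum $D$-module of any blowup. Hu, Ke, Li and Su [HKLS] proved Gamma conjecture II for del Pezzo surfaces; see [CM] for the relation between such conjectures and reflection vectors.

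The closest result is due to Shen and Shoemaker [SS]. For blowups and standard flips, they keep only the contracted curve classes and determine the asymptotics of the Gamma sections of the resulting *extremal* quantum connection. Their proof uses reductions to a local model and asymptotics of Meijer $G$-functions.

**What is new.** We prove the theorem assuming only that the quantum cohomology of $Y$ converges, and we use none of the results above in the proof. There are two observations.

1. Set to zero the Novikov monomials of all curve classes not contracted by $Y\to X$. Then the entire period vector of $\mathcal O_E(k)$ is a single sum of residues. Stirling's formula shows that it vanishes at a simple eigenvalue of Euler multiplication, and this forces it to change sign around that eigenvalue.
2. This sign change propagates from the limit to the full quantum cohomology, by a nilpotency argument. Nothing has to be known about the other curve classes.

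**Credits.** The extremal limit is the one studied in [SS], where the computation of its spectrum by a dimension count is attributed to Kontsevich. Propagating a property from a possibly non-semisimple point is also the strategy of [HKLS]. The top component of our formula (8) appears in [MX, §6.1]. The four lemmas of §3 are standard in nature, and we include their proofs. Lemma 3 is a form of Dubrovin's local analysis [D, Lemma 5.3], and Lemma 4 is the leading term of an expansion of Nørlund [N].

## 2. Definitions and statement

Let $H=H^{\mathrm{ev}}(Y,\mathbb C)$, with Poincaré pairing $(\ ,\ )$. We identify a class with the operator of cup product by it. Put $\rho=c_1(Y)$ and $\theta=\frac n2-\deg$. The operator $\theta$ is skew-adjoint.

Write $t\in H$ as $t=\delta+t'$, where $\delta$ is the component in $H^2$. The quantum product is
$$(a\star_tb,c)=\sum_{d}\sum_{l\ge0}\frac{e^{\delta\cdot d}}{l!}\langle a,b,c,t',\dots,t'\rangle_{0,3+l,d},$$
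where $d$ runs over effective curve classes. Let $M$ be the interior of the set where these power series converge absolutely. The quantum cohomology is *convergent* if $M\neq\emptyset$.

The set $M$ is preserved by shrinking $t'$, by adding an imaginary class to $\delta$, and by subtracting from $\delta$ a real class that is nonnegative on curves. Hence $M$ is connected and meets $H^2$.

Let $U_t$ be quantum multiplication by the Euler field. It is self-adjoint, and $U_\delta=\rho\star_\delta$ for $\delta\in H^2$. Let $M^\circ\subset M$ be the set where $U_t$ has the maximal number of distinct eigenvalues. It is the complement of a proper analytic subset, so it is dense and connected.

**Periods.** The calibration is given by $S_0=1$ and
$$(S_j(t)a,b)=\sum_{d,l}\frac1{l!}\langle a\psi^{j-1},b,t,\dots,t\rangle_{0,2+l,d}.$$
Put $P(x)=\lambda^{x-1}/\Gamma(x)$, so that $\partial_\lambda P(x)=P(x-1)$. For $m\in\mathbb Z$ define
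$$\widetilde I_m(\lambda)=e^{\rho\,\partial_\lambda\partial_m}P(\theta+m+\tfrac12),\qquad I_m(t,\lambda)=\sum_{j\ge0}S_j(t)(-\partial_\lambda)^j\widetilde I_m(\lambda).$$
Our $I_m$ is the $I^{(-m)}$ of [MX]. The series depends on a branch of $\log\lambda$, and it converges for large $|\lambda|$, locally uniformly in $t\in M$. It satisfies $\partial_\lambda I_m=I_{m-1}$ and the equations of the second structure connection:
$$(\lambda-U_t)\,\partial_\lambda I_m=(\theta+m-\tfrac12)I_m,\tag{1}$$
$$\partial_aI_m=-a\star_t\partial_\lambda I_m\qquad(a\in H).\tag{2}$$
Here $\partial_a$ is the derivative in $t$ in the direction $a$. Thus $I_m$ continues analytically along paths avoiding the spectrum of $U_t$. The *intersection pairing*
$$(a|b)=\bigl(I_0a,\,(\lambda-U_t)I_0b\bigr)$$
is independent of $t$ and $\lambda$.

**Reflection vectors.** A *simple loop at $t$* is a loop in the $\lambda$-plane, avoiding the spectrum of $U_t$, of the following form. It starts at a large positive number, where $\log\lambda$ is taken real. It follows a path to a circle enclosing exactly one eigenvalue, counted with multiplicity. It goes once around this circle and returns along the path.

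A class $\alpha\in H$ is a *reflection vector at $t$* if $(\alpha|\alpha)=2$ and continuation along some simple loop at $t$ sends $I_m\alpha$ to $-I_m\alpha$ for all $m$. Since $\partial_\lambda I_m=I_{m-1}$, it suffices to check this for $m\ge1$.

**Theorem.** *Let $Y$ be the blowup at a point of any smooth projective variety of dimension $n\ge2$. If the quantum cohomology of $Y$ is convergent, then $\Psi(\mathcal O_E(k))$ is a reflection vector at $t$ for all $k\in\mathbb Z$ and all $t\in M^\circ$.*

This contains the theorem of Milanov and Xia. Under their hypotheses, the quantum cohomology of $Y$ is semisimple by [B]. So $M^\circ$ is the set where all eigenvalues are simple, and our definition is that of [MX, §2.2] with base point $t$.

They also keep Novikov variables $q_i$, attached to a basis $p_i$ of $H^2$, and use $\Psi_q=e^{-\sum p_i\log q_i}\Psi$. By the divisor equation, their $I^{(-m)}(t,q,\lambda)\Psi_q(F)$ equals our $I_m(t+\sum p_i\log q_i,\lambda)\Psi(F)$. So all values of $q$ and all branches of $\log q$ are covered.

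## 3. Four elementary lemmas

None of these lemmas involves blowups.

**Lemma 1.** *Fix $m$. There are $\operatorname{End}(H)$-valued functions $K_d(\lambda)$, with $K_0=\widetilde I_m$, such that for $\delta\in M\cap H^2$*
$$I_m(\delta,\lambda)=\sum_de^{\delta\cdot d}K_d(\lambda)\,e^{-\delta}.\tag{3}$$
*The series converges absolutely and locally uniformly for $|\lambda|>R$, where $R$ depends on $\delta$ but not on $m$. For $a\in H^2$, equation (2) holds coefficient by coefficient.*

*Proof.* Define $(T_{j,d}\,a,b)=\langle a\psi^{j-1},b\rangle_{0,2,d}$ for $j\geq1$ and $d\ne0$. Put $T_{0,0}=1$, and let all other $T_{j,d}$ be zero. The divisor equation gives
$$\sum_jS_j(\delta)z^{-j}=\sum_{j,d}e^{\delta\cdot d}\,T_{j,d}\,z^{-j}e^{\delta/z}.$$
From $\theta\delta=\delta(\theta-1)$ we get $\delta\,\partial_\lambda\widetilde I_m=\widetilde I_m\delta$. This yields (3), with the finite sums $K_d=\sum_jT_{j,d}(-\partial_\lambda)^j\widetilde I_m$.

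For $D\in H^2$, write $D\star_\delta=\sum e^{\delta\cdot d}D_d$. The quantum differential equation $\partial_DS_j=D\star S_{j-1}$ (see [G]) reads
$$(D\cdot d)\,T_{j,d}=\sum_{d'+d''=d}D_{d'}T_{j-1,d''}-T_{j-1,d}\,D.$$
This gives (2) coefficientwise.

For convergence, take $D$ integral with $D$ and $D-\rho$ ample. If $j\ge1$ and $T_{j,d}\neq0$, the dimension formula gives $\rho\cdot d\ge j-n$. Hence $D\cdot d\ge\max(1,j-n)\ge j/(n+1)$. The numbers $N_j=\sum_d|e^{\delta\cdot d}|\,\|T_{j,d}\|$ therefore satisfy $N_j\le cN_{j-1}/j$ for some constant $c$, so $N_j\le c^j/j!$. Cauchy's estimate gives $\partial_\lambda^j\widetilde I_m=O\bigl(j!\,(2/|\lambda|)^j\bigr)$ locally uniformly. So $R=2c$ works. ∎

**Lemma 2.** *Let $f=\sum_{l\ge0}e^{l\sigma}f_l$ be a formal series, where each $f_l$ is $H$-valued, polynomial in $\sigma$ and holomorphic in $\lambda$. Suppose that*
$$\partial_\sigma f=-\Bigl(\sum_{l\ge0}e^{l\sigma}A_l\Bigr)\partial_\lambda f,$$
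*with $A_l\in\operatorname{End}(H)$ and $A_0$ nilpotent. If $f_0=0$, then $f=0$.*

*Proof.* The first nonzero $f_l$ would satisfy $(\partial_\sigma+A_0\partial_\lambda)f_l=-lf_l$ with $l\ge1$. But some power of $\partial_\sigma+A_0\partial_\lambda$ kills $f_l$. ∎

**Lemma 3.** *Let $u$ be a simple eigenvalue of a self-adjoint operator $U$ on $H$, and let $m\ge1$. Let $v$ solve $(\lambda-U)v'=(\theta+m-\frac12)v$, and suppose that*
$$v=\frac{(\lambda-u)^{m-1/2}}{\Gamma(m+\frac12)}\bigl(\xi+o(1)\bigr)$$
*as $\lambda\to u$ along a ray. Then $v$ changes sign around $u$, and $g=\partial_\lambda^mv$ satisfies $(g,(\lambda-U)g)=(\xi,\xi)/\pi$.*

*Proof.* Let $\Pi$ be the spectral projector onto the $u$-eigenline. The system has a simple pole at $u$, with residue $B=\Pi(\theta+m-\frac12)$. Since $\Pi$ is self-adjoint and $\theta$ is skew-adjoint, $\operatorname{tr}\Pi\theta=0$. So $B$ acts as $m-\frac12$ on the eigenline and as $0$ on a complement.

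These exponents do not differ by an integer. Hence there is a fundamental matrix $G(\lambda)(\lambda-u)^B$, with $G$ holomorphic and $G(u)=1$ [CL, Ch. 4]. As $v\to0$, it has no component of exponent $0$. Thus $v$ is $(\lambda-u)^{m-1/2}$ times a holomorphic function, and $U\xi=u\xi$.

Next, $(\lambda-U)g'=(\theta-\frac12)g$, so $(g,(\lambda-U)g)$ is constant. Substitute $g=(\pi(\lambda-u))^{-1/2}(\xi+O(\lambda-u))$ and let $\lambda\to u$ to get its value. ∎

**Lemma 4.** *Let $F(x)=x^{e}\prod_s\Gamma(x)/\Gamma(x+a_s)$ be a finite product, with an integer exponent $e$, real $a_s$, and $\nu:=\sum a_s-e>1$. Then*
$$\Phi(\tau)=\sum_{l\ge0}\operatorname*{Res}_{x=-l}F(x)\exp(\tau x)$$
*is holomorphic for $\operatorname{Re}\tau>0$, and $\Phi(\tau)\sim\tau^{\nu-1}/\Gamma(\nu)$ as $\tau\to0^+$.*

*Proof.* Stirling's formula gives $F(x)=x^{-\nu}(1+O(1/|x|))$ for large $x$ with $\operatorname{Re}x\ge0$. In the left half-plane, use the reflection formula
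$$\frac{\Gamma(x)}{\Gamma(x+a)}=\frac{\sin\pi(x+a)}{\sin\pi x}\cdot\frac{\Gamma(1-x-a)}{\Gamma(1-x)}.$$
Together these give $F(x)=O(|x|^{-\nu})$ on the set $\operatorname{dist}(x,\mathbb Z)\ge\frac12$.

Estimating the residues on the circles $|x+l|=\frac12$ proves holomorphy. For $\tau>0$, close the line $\operatorname{Re}x=1/\tau$ on the left by arcs of the circles $|x|=N+\frac12$, with $N\in\mathbb N$. The arcs contribute $O(N^{1-\nu})\to0$. Substituting $x=z/\tau$, we obtain
$$\Phi(\tau)=\frac{\tau^{\nu-1}}{2\pi\mathrm i}\int_{\operatorname{Re}z=1}z^{-\nu}\exp(z)\bigl(1+O(\tau)\bigr)\,dz=\tau^{\nu-1}\Bigl(\frac1{\Gamma(\nu)}+O(\tau)\Bigr),$$
by Laplace's absolutely convergent integral for $1/\Gamma(\nu)$. ∎

## 4. Proof of the theorem

Put $r=n-1$ and $h=-[E]\in H^2$, and let $L$ be the class of a line in $E$. Then $h|_E$ is the hyperplane class, and
$$h\cdot L=1,\qquad\rho\cdot L=r,\qquad\int_Yh^n=-1,\qquad D\,h=(D\cdot L)\,h^2\quad(D\in H^2).$$
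Let $V\subset H$ be the subspace with basis $h,h^2,\dots,h^n$. On $V$ we have $\rho=rh$.

In $K$-theory, $TY|_E=n\,\mathcal O(1)-\mathcal O+\mathcal O(-1)$, so $\widehat\Gamma_Y\,h=\Gamma(1+h)^n\Gamma(1-h)\,h$. Also $\operatorname{ch}\mathcal O_E(k)=e^{kh}(1-e^h)$. Using $\Gamma(1+h)\Gamma(1-h)=\pi h/\sin\pi h$, we get
$$\alpha:=\Psi(\mathcal O_E(k))=C\,h\,\Gamma(1+h)^re^{(2k+1)\pi\mathrm ih},\qquad C=-\mathrm i\,(2\pi)^{1-r/2}.$$

Fix $m\ge1$ and $\delta\in M\cap H^2$, and set
$$\sigma=\delta\cdot L-(2k+1)\pi\mathrm i,\qquad u=re^{\sigma/r},\qquad\log u=\log r+\sigma/r.$$
Then
$$e^{\delta\cdot L}=-e^\sigma,\qquad e^{-\delta}\alpha=C\,h\,\Gamma(1+h)^re^{-\sigma h}.\tag{4}$$

### Step 1. The extremal limit

Let $p$ be the pullback of an ample integral class on $X$. For $0<|y|<1$, the point $\delta_y=\delta+p\log y$ lies in $M$. Since $p\cdot L=0$, we have $p\alpha=0$. So Lemma 1 gives
$$v(y,\lambda):=I_m(\delta_y,\lambda)\alpha=\sum_dy^{p\cdot d}\,e^{\delta\cdot d}K_d(\lambda)\,e^{-\delta}\alpha\qquad(|\lambda|>R).\tag{5}$$
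Both $v$ and $\star_{\delta_y}$ are therefore holomorphic on the whole disc $|y|<1$. Write $\bullet$ for the product at $y=0$, and put $U=\rho\,\bullet$. By continuity, $v(0,\lambda)$ satisfies (1) with this $U$.

Only the classes with $p\cdot d=0$ survive at $y=0$. These are the classes $lL$ with $l\ge0$. For $l\ge1$, every stable map of class $lL$ lies in $E$, so $\langle a,b\rangle_{0,2,lL}$ depends only on $a|_E$ and $b|_E$. The virtual dimension is $r(l+1)$ and $\dim E=r$, so this invariant vanishes unless $l=1$.

Lines in $E$ are unobstructed in $Y$, because $H^1(\mathbb P^1,\mathcal O(-1))=0$. Exactly one line passes through two distinct points. Hence $\langle a,b\rangle_{0,2,L}=\int_Ea\int_Eb$, and the divisor equation gives
$$D\bullet a=Da+e^\sigma(D\cdot L)\Bigl(\int_Ea\Bigr)h\qquad(D\in H^2).$$
In particular, $p\,\bullet=p$ is nilpotent, and
$$h\bullet h^j=h^{j+1}\quad(j\ne r),\qquad h\bullet h^r=h^n+e^\sigma h.\tag{6}$$

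The operator $U$ preserves $V$ and equals $r\,h\,\bullet$ there. On $H/V$ it induces the nilpotent operator $\rho$. Therefore
$$\det(\lambda-U)=\lambda^{\dim H-r}(\lambda^r-u^r).$$
So $u$ is a simple eigenvalue of $U$, and no other eigenvalue lies on the ray $[1,\infty)\,u$.

### Step 2. The period at $y=0$

By (4) and (5), $v(0,\lambda)$ is a series in $e^\sigma$ of the type considered in Lemma 2. Take $a=h$ in (2) and keep the terms with $p\cdot d=0$. This gives
$$\partial_\sigma v(0,\lambda)=-h\bullet\partial_\lambda v(0,\lambda).\tag{7}$$
Put $b_j=m+\frac{n+1}2-j$. We claim that
$$v(0,\lambda)=C\sum_{j=1}^nw_jh^j,\qquad w_j=\sum_{l\ge0}\operatorname*{Res}_{x=-l}\;x^{r-j}\,\Gamma(x)^r\,e^{-\sigma x}P(rx+b_j).\tag{8}$$
The $l$-th residue is $e^{l\sigma}$ times a polynomial in $\sigma$. By Lemma 2, it suffices to show that the right side satisfies (7) and has the correct $l=0$ term.

*The equation.* By (6), we need
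$$\partial_\sigma w_j=-\partial_\lambda w_{j-1}\quad(2\le j\le n),\qquad\partial_\sigma w_1=-e^\sigma\partial_\lambda w_r.$$
The first identities follow at once from $\partial_\lambda P(x)=P(x-1)$. For the last one, use $x^r\Gamma(x)^r=\Gamma(x+1)^r$, replace $x$ by $x-1$, and note that $b_1-r=b_r-1$.

*The $l=0$ term.* Since $\rho=rh$ on $V$, the definition of $\widetilde I_m$ gives
$$\widetilde I_mh^j=\sum_{s\ge0}\frac{r^s}{s!}P^{(s)}(b_{j+s})\,h^{j+s}\qquad(j\geq1).$$
So for a power series $f$ with $f(0)=0$, the coefficient of $h^j$ in $\widetilde I_mf(h)$ is the coefficient of $x^j$ in $f(x)P(rx+b_j)$. By (4), we have $e^{-\delta}\alpha=Cf(h)$ with $f(x)=x^{r+1}\Gamma(x)^re^{-\sigma x}$. For this $f$, that coefficient is the residue at $x=0$ in $w_j$. This proves (8).

### Step 3. The sign change and the norm

Write $\log\lambda=\log u+\tau/r$, so that $e^{-\sigma x}\lambda^{rx}=r^{rx}e^{\tau x}$. Gauss's multiplication formula for $\Gamma(rx+b_j)$ turns (8) into
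$$w_j=\frac{(2\pi)^{(r-1)/2}}{\sqrt r}\Bigl(\frac\lambda r\Bigr)^{b_j-1}\sum_{l\ge0}\operatorname*{Res}_{x=-l}\;x^{r-j}\prod_{s=0}^{r-1}\frac{\Gamma(x)}{\Gamma\bigl(x+\frac{b_j+s}r\bigr)}\;e^{\tau x}.$$
Lemma 4 applies for every $j$, with
$$\nu=b_j+\tfrac{r-1}2-(r-j)=m+\tfrac12.$$
So this formula gives the continuation of $v(0,\lambda)$ along the whole ray $\tau>0$. As $\tau\to0^+$ we have $\tau\sim r(\lambda-u)/u$, and hence
$$v(0,\lambda)=\frac{(\lambda-u)^{m-1/2}}{\Gamma(m+\frac12)}\bigl(\xi+o(1)\bigr),\qquad\xi=-\mathrm i\sqrt{\frac{2\pi}r}\,\sum_{j=1}^n\Bigl(\frac ur\Bigr)^{n/2-j}h^j.$$

There are $r$ pairs of positive integers with sum $n$, and $\int_Yh^n=-1$. So $(\xi,\xi)=2\pi$. By Lemma 3, $v(0,\lambda)$ changes sign around $u$, and $g=\partial_\lambda^mv(0,\lambda)$ satisfies $(g,(\lambda-U)g)=2$. For $y\ne0$, the same expression is the constant $(\alpha|\alpha)$. Letting $y\to0$ gives
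$$(\alpha|\alpha)=2.$$

### Step 4. Leaving the limit

Define a loop $\gamma$, independent of $m$, as follows. Start at a large positive number, and follow the circle about $0$ until $\operatorname{Im}\log\lambda=\operatorname{Im}\log u$. Go down the ray towards $u$, go once around a small circle about $u$, and return the same way. For small $y\neq0$, this is a simple loop at $\delta_y$.

Let $v^\gamma$ be the continuation of $v$ along $\gamma$. It is holomorphic in $y$ near $0$, because the linear equation (1) depends holomorphically on $y$. By (2), the function $f=v^\gamma+v$ satisfies
$$y\,\partial_yf=-p\star_{\delta_y}\partial_\lambda f.$$
It vanishes at $y=0$ by Step 3, and $p\,\bullet$ is nilpotent by Step 1. Lemma 2, with $\log y$ in place of $\sigma$, gives $f=0$. Thus $\alpha$ is a reflection vector at $\delta_y$ for small $y\neq0$.

Finally, $(I_m\alpha)^\gamma+I_m\alpha$ is a flat section of the connection (1)–(2). So it remains zero when $t$ and $\gamma$ are deformed continuously. First move $t$ slightly from $\delta_y$ into $M^\circ$, keeping $\gamma$ fixed. Then move $t$ to any prescribed point along a path in $M^\circ$. Along such a path the distinct eigenvalues never collide and keep their multiplicities, so $\gamma$ can be dragged along as a simple loop. Hence $\alpha$ is a reflection vector at every $t\in M^\circ$. ∎

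## References

[B] A. Bayer, *Semisimple quantum cohomology and blowups*, Int. Math. Res. Not. 2004, no. 40, 2069–2083.

[CL] E. A. Coddington and N. Levinson, *Theory of Ordinary Differential Equations*, McGraw-Hill, 1955.

[CM] J. A. Cruz Morales and T. Milanov, *Dubrovin conjecture and the second structure connection*, arXiv:2410.09709.

[D] B. Dubrovin, *Painlevé transcendents in two-dimensional topological field theory*, in: The Painlevé Property, Springer, 1999, 287–412.

[G] A. Givental, *Equivariant Gromov–Witten invariants*, Int. Math. Res. Not. 1996, no. 13, 613–663.

[HKLS] J. Hu, H.-Z. Ke, C. Li and Z. Su, *Gamma conjecture II via global Gamma-I*, arXiv:2606.07418.

[I1] H. Iritani, *An integral structure in quantum cohomology and mirror symmetry for toric orbifolds*, Adv. Math. 222 (2009), 1016–1079.

[I2] H. Iritani, *Quantum cohomology of blowups*, arXiv:2307.13555.

[MX] T. Milanov and X. Xia, *Reflection vectors and quantum cohomology of blowups*, SIGMA 20 (2024), 029; arXiv:2304.04365.

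[N] N. E. Nørlund, *Hypergeometric functions*, Acta Math. 94 (1955), 289–349.

[SS] Y. Shen and M. Shoemaker, *Quantum spectrum and Gamma structure for standard flips*, arXiv:2502.08762.
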